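\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dlog}{dlog}
\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\Gm{\mathbb{G}_m}
\def\CH{\mathrm{CH}}
\def\Pic{\mathrm{Pic}}
\def\PGL{\mathrm{PGL}}
\def\Sym{\mathrm{Sym}}
\def\far{\mathrm{far}}
\def\pr{\mathrm{pr}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cW{\mathcal{W}}
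\def\cZ{\mathcal{Z}}

\begin{document}
\title[POINTED HYPERELLIPTIC CURVES: THE SHARP RANGE]{THE INTEGRAL CHOW RING OF THE STACK OF POINTED HYPERELLIPTIC CURVES: THE SHARP RANGE OF GENERATION BY DIVISORS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chow ring, hyperelliptic curve, moduli, torsion cycle, holomorphic form}

\begin{abstract}
Let $\cH_{g,n}$ be the stack of smooth $n$-pointed hyperelliptic curves of genus $g$. For $g\geq3$ we prove that its integral Chow ring is generated by divisors over every field of characteristic zero if and only if $n\leq2g+7$. In that range we compute the ring, for all $g\geq2$. For $n=2g+8$ we construct, over a function field, an explicit $2$-primary torsion cycle of dimension $g-1$ that is not a polynomial in divisors. It is detected by a $2$-adic estimate for holomorphic forms.
\end{abstract}
\maketitle

\section*{Introduction}
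Let $\cH_{g,n}$ be the stack of smooth hyperelliptic curves of genus $g\geq2$ with $n$ distinct marked points. For $n=0$, its integral Chow ring was found by Vistoli~\cite{Vis98} in genus 2, by Edidin and Fulghesu~\cite{EF09} in even genus, and by Di Lorenzo~\cite{DL18} in odd genus. Pernice~\cite{Per22} treated $n=1$. Landi~\cite{Lan24} corrected that computation, settled $n=2$, and proved that the ring is generated in degree 1 for $n\leq2g+3$. His presentation for $3\leq n\leq2g+3$ involves an undetermined integer $b_g$, and for $n=2g+3$ a second one, $c_g$. With rational coefficients, Canning and Larson~\cite{CL22} proved generation in degree 1 for $n\leq2g+6$.

We find the exact range in which the integral statement holds independently of the ground field of characteristic zero. For $g\geq3$ it is $n\leq2g+7$. The first failure is caused by $2$-primary torsion, and it occurs on a rational variety, since $\cH_{g,2g+8}$ is rational~\cite{CL22}.

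\subsection*{Results and Strategy}
The ground field $k$ has characteristic 0 or greater than $2g$. Chow rings are those of~\cite{EG98}, with integer coefficients.

\begin{definition}
As in~\cite{Lan24}, let $\cW^i\subset\cH_{g,n}$ be the divisor on which the $i$-th marking is a Weierstrass point, and let $\cZ^{i,j}$ be the divisor on which the $i$-th and $j$-th markings are conjugate. Their classes are $w_i$ and $z_{ij}=z_{ji}$. The complement of all the $\cZ^{i,j}$ is $\cH_{g,n}^{\far}$. We write $R^*(\cH_{g,n})$ for the subring of $\CH^*(\cH_{g,n})$ generated by $\Pic(\cH_{g,n})$.
\end{definition}

\begin{theorem}\label{thm:ring}
For $1\leq n\leq2g+7$ we have $\CH^*(\cH_{g,n})=R^*(\cH_{g,n})$. For every $n\geq5$, the ring $R^*(\cH_{g,n})$ is generated by the $w_i$ and $z_{ij}$, and the ideal of relations is generated by the following elements, where $i,j,l,m$ are distinct:
\begin{align*}
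\bullet&\ w_i-w_j-(g+1)(z_{il}-z_{jl}),\qquad z_{ij}+z_{lm}-z_{il}-z_{jm},\\
\bullet&\ z_{ij}z_{il},\qquad w_iz_{ij},\\
\bullet&\ (8g+4)w_1-(4g+2)(g+1)(z_{12}+z_{13}-z_{23}),\qquad 2w_1^2-(g+1)z_{23}^2,\\
\bullet&\ w_1^{g+1},\quad\text{if }n\geq2g+3.
\end{align*}
\end{theorem}

The first three rows are known from~\cite{Lan23,Lan24}. The theorem gives $b_g=(4g+2)(g+1)$ and $c_g=g+1$. The same $b_g$ holds for $n=3,4$, by pullback to $\cH_{g,5}$ and the upper bound of~\cite{Lan24}.

Our main result says that the bound $2g+7$ cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $g\geq3$. There is an explicit geometrically integral variety $T$ over $\Q$, of dimension $2g+9$, with the following properties. Let $k$ be any field of characteristic $0$, and put $K=k(T)$.
\begin{enumerate}
\item Over $K$, the stack $\cH_{g,2g+8}$ carries an explicit cycle of dimension $g-1$ whose class is killed by $2^{2g+2}$ and does not lie in $R^*(\cH_{g,2g+8})$.
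\item Over $K$, we have $\CH^*(\cH_{g,n})\neq R^*(\cH_{g,n})$ for every $n\geq2g+8$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $g\geq3$ and $n\geq1$. The ring $\CH^*(\cH_{g,n})$ is generated in degree $1$ over every field of characteristic $0$ if and only if $n\leq2g+7$.
\end{corollary}

To prove generation we use the models on $\P^1\times\P^1$ of~\cite{CL22}. For $n=2g+7$ the markings can impose dependent conditions on these models, and we show that the locus where they do contributes nothing.

For Theorem~\ref{thm:sharp}, we view $\cH_{g,n}^{\far}$ as the complement of a discriminant in a family of intersections of quadrics. A holomorphic form on a moduli space of pointed curves of genus one defines a functional on $(g-1)$-cycles of this family. On cycles in the discriminant the functional acquires a factor 4. If our cycle vanished, we could therefore divide a certain correspondence by 4. The result would turn a form that is integral at 2 into one that is not.

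Several ideas come from elsewhere. The link between these intersections of quadrics and symmetric powers of hyperelliptic curves is due to Terasoma~\cite{Ter88}. The operators of Section~\ref{sec:disc} are analogous to those of Moonen and Polishchuk~\cite{MP10} on symmetric powers. Evaluating forms on zero-cycles is Mumford's method~\cite{Mum68}, and the use of forms at the prime 2 is in the spirit of Koll\'ar~\cite{Kol95} and Totaro~\cite{Tot16}.

\begin{remark}
For $g=2$, generation fails over a function field when $n\geq14$. Indeed $H^{17,0}(\overline{\cM}_{2,14})\neq0$ (see~\cite{CKP26}), so Mumford's method and Lemma~\ref{lem:markings} apply. We do not decide the two cases $(g,n)=(2,12),(2,13)$. Theorem~\ref{thm:sharp} also makes no assertion about algebraically closed fields or about positive characteristic.
\end{remark}

\subsection*{Structure of the paper}
Section~\ref{sec:prelim} sets up the geometry. Sections~\ref{sec:gen} and~\ref{sec:rel} prove the two halves of Theorem~\ref{thm:ring}. Section~\ref{sec:disc} contains an intersection formula for the discriminant. In Section~\ref{sec:new} we construct the cycle and prove Theorem~\ref{thm:sharp}.

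\section{Preliminaries and the geometry of $\cH_{g,n}^{\far}$}\label{sec:prelim}
\subsection{Intersections of quadrics}
Put $N=2g+2$ and let $n\geq3$. We regard $B=\cM_{0,n}$ as an open subset of $\A^{n-3}$, representing the points by the vectors $x_1=(1,0)$, $x_2=(0,1)$, $x_3=(1,1)$ and $x_i=(s_i,1)$. Let $L_i=\det(\,\cdot\,,x_i)$ be the linear form vanishing at $x_i$.

\begin{definition}
For even $M\geq0$, let
\[
X_M=\bigl[\{(x,f,y_1,\ldots,y_n):\ x\in B,\ f\neq0,\ f(x_i)=y_i^2\}/\Gm\bigr].
\]
Here $f$ is a binary form of degree $M$, and $\Gm$ acts with weight 2 on $f$ and weight 1 on each $y_i$. Put $h=c_1(\cO(1))$. Let $\iota_i$ be the involution $y_i\mapsto-y_i$, and let $G$ be the group of order $2^{n-1}$ generated by the $\iota_i$. For even $n$, let $\chi$ be the character of $G$ with $\chi(\iota_i)=-1$ for all $i$.
\end{definition}

Any $M+1$ of the functionals $f\mapsto f(x_i)$ are independent, and at most $M$ of the $y_i$ vanish at a point. So $X_M$ is smooth and proper over $B$, of relative dimension $M$. If $M<n$, it is a complete intersection of $n-M-1$ quadrics in $\P^{n-1}\times B$. If $M\geq n-1$, it is the product of $B$ with a weighted projective stack, and $\CH^*(X_M)$ is generated by $h$. The coarse quotient by $G$ is $\P^M\times B$, whose hyperplane class pulls back to $2h$. Hence on each fiber
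\begin{equation}\label{eq:degree}
\textstyle\int h^M=2^{n-1-M}.
\end{equation}
Taking the curve $y^2=f$ with the points $(x_i,y_i)$ identifies $\cH_{g,n}^{\far}$ with the open substack $U\subset X_N$ on which $f$ is separable. Each $w_i$ restricts to $h$. We call $X_N\setminus U$ the discriminant.

\subsection{Changing the number of markings}
Part (1) of the next lemma is the induction used in~\cite{CL22,Lan24}.

\begin{lemma}\label{lem:markings}
Let $n\geq2$.
\begin{enumerate}
\item If $\CH^*(\cH_{g,n-1})=R^*(\cH_{g,n-1})$, then the kernel of the restriction from $\cH_{g,n}$ to $\cH_{g,n}^{\far}$ is $\sum z_{ij}R^*(\cH_{g,n})$.
\item If $\CH^*(\cH_{g,n})=R^*(\cH_{g,n})$, then $\CH^*(\cH_{g,n-1})=R^*(\cH_{g,n-1})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Forgetting the $j$-th marking is an open immersion $\cZ^{i,j}\to\cH_{g,n-1}$. So every class on $\cZ^{i,j}$ is restricted from $R^*(\cH_{g,n})$, and the projection formula applies.

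(2) Let $\cC$ be the universal curve over $\cH_{g,n-1}$ with all sections but the first, $\sigma$, removed. Then $\cH_{g,n}=\cC\setminus\sigma$. The map $\sigma^*$ is surjective, and $\sigma^*\sigma_*$ is multiplication by $-\psi_1$. This gives a surjection of graded rings $\CH^*(\cH_{g,n})\to\CH^*(\cH_{g,n-1})/(\psi_1)$. Conclude by induction on the degree.
\end{proof}

\section{Generators of the Chow ring for $n\leq2g+7$}\label{sec:gen}
The cases $n=1,2$ are in~\cite{Lan24}. By Lemma~\ref{lem:markings}(1), the first assertion of Theorem~\ref{thm:ring} reduces to the following.

\begin{proposition}\label{prop:gen}
For $3\leq n\leq2g+7$, the ring $\CH^*(U)$ is generated by $h$.
\end{proposition}

For $n\leq2g+3$ this holds already on $X_N$. So let $n=2g+4+\delta$ with $0\leq\delta\leq3$.

\subsection{A linear model}
Put
\[
Q=L_1\cdots L_{g+3+\delta},\qquad Q'=L_{g+4+\delta}\cdots L_{n-1},
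\]
so that $\deg Q'=g$. Let $\widetilde U\to U$ parametrize a trivialization of $\cO(1)$, a nonzero linear form $\ell$ vanishing at $x_n$, and a form $v$ of degree $g+1$ with $v(x_i)=y_i$ at the $g+1$ zeros of $u:=Q'\ell$. These choices form a $\Gm$-torsor, a trivial $\Gm$-torsor and an affine bundle. Thus $\CH^*(\widetilde U)=\CH^*(U)/(h)$, and we must show that $\CH^{>0}(\widetilde U)=0$.

Write $f=v^2+um$, and $y_j=v(x_j)+u(x_j)t_j$ for $j\leq g+3+\delta$. The equations $y_j^2=f(x_j)$ become
\begin{equation}\label{eq:linear}
Q'(x_j)\ell(x_j)t_j^2+2v(x_j)t_j-m(x_j)=0\qquad(1\leq j\leq g+3+\delta).
\end{equation}
They are linear in $(\ell,v,m)\in\A^{2g+6}$, with coefficients depending on a point $(x,t)$ of $\cM_{0,n-1}\times\A^{g+3+\delta}$. The scheme $\widetilde U$ is open in the scheme of solutions. The part of $\widetilde U$ where the equations are independent is open in a vector bundle over an open subset of affine space, so it has no Chow classes of positive degree. It remains to study the rest.

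\subsection{Dependent conditions}
Let $q$ be a form of degree $e$ and $\varphi$ a section of $\cO(e-2)$ on $\{q=0\}$. Let $\Res_q\varphi$ be the sum of the residues of $\varphi/q$ along $\{q=0\}$, using $\cO(-2)\simeq\Omega^1_{\P^1}$. Serre duality gives the following, over any base:
\begin{itemize}
\item[$(*)$] a section $\varphi$ of $\cO(d)$ on $\{q=0\}$ comes from a form of degree $d$ if and only if $\Res_q(\varphi\varphi')=0$ for all forms $\varphi'$ of degree $e-2-d$.
\end{itemize}
View $t=(t_j)$ as a function on $\{Q=0\}$. By $(*)$, a linear relation among the equations~\eqref{eq:linear} is the same as a pair of forms $a,b$ of degree $\delta$ such that
\begin{equation}\label{eq:relation}
b=at\ \text{ on }\{Q=0\},\qquad\Res_Q(at^2Q'\ell')=0\ \text{ for all linear forms }\ell'.
\end{equation}
The coefficient of the $j$-th equation is $a(x_j)$ times a unit. If $a$ is coprime to $Q$, the residue theorem turns the second condition into $\Res_a(b^2Q'\ell'/Q)=0$. By $(*)$ this means that
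\begin{equation}\label{eq:kappa}
b^2Q'\equiv\kappa Q\pmod a\qquad\text{for a form $\kappa$ of degree }\delta-3.
\end{equation}

\begin{lemma}\label{lem:dependent}
At a geometric point of $\widetilde U$, the equations~\eqref{eq:linear} are independent if $\delta\leq2$. If $\delta=3$, the space of relations has dimension at most $1$, and in a nonzero relation $a$ is coprime to $bQ$ and $\kappa\neq0$.
\end{lemma}
\begin{proof}
Take a relation with $a\neq0$. The form $\Phi=ub^2+2vab-ma^2$ vanishes on $\{Q=0\}$, so $\Phi=Q\phi$ with $\deg\phi=\delta-2$. It is nonzero, because $u\Phi=(ub+va)^2-fa^2$ and $f$ is not a square. So $\delta\geq2$.

Suppose that $a$ and $b$ are coprime. Then $a$ is coprime to $Q$, since $b=at$ on $\{Q=0\}$. Reducing $\Phi$ modulo $a$ and using~\eqref{eq:kappa} gives $\phi\equiv\kappa\ell$, hence $\phi=\kappa\ell$ by degree. Thus $\delta=3$ and $\kappa\neq0$.

Suppose that $a$ and $b$ share a linear factor. Its square divides $Q\phi$, and $Q$ is separable. So $\delta=3$ and the factor divides $Q$. In particular there is no nonzero relation for $\delta=2$.

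By forgetting a marking, we deduce that for $\delta=3$ no coefficient of a nonzero relation vanishes. This excludes a common factor, and it bounds the dimension of the space of relations by 1.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gen}]
Only $\delta=3$ remains. Let $\Sigma\subset\widetilde U\times\P^{g+5}$ be the scheme of points together with a nonzero relation up to scalar. Let $\widetilde\Sigma\to\Sigma$ be the $\Gm$-torsor of nonzero relations. By Lemma~\ref{lem:dependent}, $\Sigma$ embeds in $\widetilde U$ as the locus of dependence.

Let $V$ be the scheme of tuples $(x,a,b,\kappa)$, where $x\in\cM_{0,n-1}$, the forms $a,b$ are cubic, $a$ is coprime to $bQ$, $\kappa\in\Gm$, and~\eqref{eq:kappa} holds. Such a tuple determines $t=b/a$. As in the proof of the lemma, \eqref{eq:linear} is then equivalent to $\Phi=\kappa\ell Q$, that is, to
\[
2vb-ma=\ell\,(\kappa Q-b^2Q')/a.
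\]
The map $(v,m)\mapsto2vb-ma$ is onto the forms of degree $g+4$, because $a,b$ are coprime cubics. So $\widetilde\Sigma$ is, as a scheme, open in a vector bundle of rank $g+1$ over $V$.

We claim that forgetting $x_4$, $x_{n-1}$ and $\kappa$ is an open immersion $V\to\A^{n+2}$. Write $Q=L_4Q_1$ and $Q'=L_{n-1}Q_1'$. Consider the linear map from pairs of linear forms to a space of dimension 3 given by
\[
(L,L')\longmapsto b^2Q_1'L-Q_1L'\pmod a.
\]
At a point of $V$ its kernel contains $(L_{n-1},\kappa L_4)$. Any element of the kernel satisfies $\kappa LL_4\equiv L_{n-1}L'$ modulo $a$, and this is an equality by degree. So the map has rank 3, and its kernel recovers $(x_{n-1},x_4,\kappa)$. Thus $V$ is open in the projectivized kernel over the locus of rank 3, which proves the claim.

It follows that $\CH^{>0}(\widetilde\Sigma)=0$, so $\CH^*(\Sigma)$ is generated by the hyperplane class $\zeta$ of $\P^{g+5}$. Moreover $\Sigma$ is smooth of dimension $n+g+2$. Since $\dim\widetilde U=n+2g+2$, its codimension in $\widetilde U\times\P^{g+5}$ is $2g+5$. It is the zero scheme of a section of $\mathcal E^\vee\otimes\cO(1)$, where $\mathcal E=\cO^{2g+6}/\cO\cdot(\ell,v,m)$ has rank $2g+5$ and trivial Chern classes. Hence $[\Sigma]=\zeta^{2g+5}=0$. By the projection formula every class on $\Sigma$ pushes forward to zero on $\widetilde U$. The localization sequence gives $\CH^{>0}(\widetilde U)=0$.
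\end{proof}

\section{Relations between divisor classes}\label{sec:rel}
Here $n\geq5$ is arbitrary. Put $q=g+1$ and $w=w_1$.

\subsection{The relations hold}
Let $\cS_M$ be the stack parametrizing a family of smooth conics $\cP$, a line bundle $\mathcal L$ on it of degree $M/2$, a section $f$ of $\mathcal L^2$ that is nonzero on each fiber, and $n$ disjoint sections $(\sigma_i,y_i)$ of the double cover $y^2=f$. The markings with $y_i=0$ lie over distinct zeros of $f$, so $\cS_M$ is smooth for the same reason as $X_M$. It contains $X_M$ as an open substack, and $\cS_N$ contains $\cH_{g,n}$.

On $\cS_N$ put $w_i=c_1(\sigma_i^*\mathcal L)$, $z_{ij}=\sigma_i^*[\sigma_j]$ and $\tau_i=c_1(\sigma_i^*T_{\cP})$, where $T_\cP$ is the relative tangent bundle. The classes $c_1(\mathcal L)-q[\sigma_l]$, $[\sigma_j]-[\sigma_l]$ and $c_1(T_\cP)-[\sigma_j]-[\sigma_l]$ have degree 0 on the fibers, so they come from the base. Restricting them to two sections gives the first row of relations in Theorem~\ref{thm:ring}, and $\tau_i=z_{ij}+z_{il}-z_{jl}$. The second row holds on $\cS_N$ because the intersections are empty.

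These two rows have the following formal consequences. For distinct indices, $z_{ij}^2=-z_{ij}z_{lm}=z_{lm}^2$. As $n\geq5$, all $z_{ij}^2$ equal a single class $z$. Then
\begin{equation}\label{eq:products}
w_lz_{ij}=-qz,\qquad w_i^2=w^2,\qquad w_i\tau_i=qz,\qquad\tau_i^2=3z,\qquad zz_{ij}=zw_i=0.
\end{equation}
In particular the ideal generated by the $z_{ij}$ vanishes in degrees at least 3.

The locus where the curve is singular at the $i$-th marking is cut out by $y_i$ and then by $df(\sigma_i)$. It is integral and misses $\cH_{g,n}$, and its class is
\[
\beta=w_i(2w_i-\tau_i)=2w^2-qz.
\]
By~\cite[Proposition 5.16]{Lan23}, $\Pic(\cH_{g,n})$ is generated by $w,z_{12},\ldots,z_{1n},z_{23}$, and the first relation of the third row is the only one among them. This gives the third row and settles degree 1.

For $n=2g+3$ we have $X_N=\P^N\times B$. The linear subspace $f=v^2$, $y_i=v(x_i)$ has codimension $g+1$ and lies in the discriminant. By Lemma~\ref{lem:markings}(1), $w^{g+1}$ lies in the ideal of the $z_{ij}$, so it is zero. Pulling back gives the fourth row for all $n\geq2g+3$.

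The ring presented in Theorem~\ref{thm:ring} is spanned by $w^2$ and $z$ in degree 2. These satisfy $\beta=0$ and $(4g+2)qz=0$, the latter by multiplying the linear relation by $z_{12}$. In degree $i\geq3$ it is spanned by $w^i$, and $2w^i=0$. The next two lemmas therefore complete the proof of Theorem~\ref{thm:ring}.

\subsection{Degree 2}
\begin{lemma}
Every relation between $w^2$ and $z$ in $\CH^2(\cH_{g,n})$ is an integer combination of $\beta$ and $\beta':=(4g+2)qz$.
\end{lemma}
\begin{proof}
By pullback we may assume that $n>N$ and that $k$ is algebraically closed.

\emph{The classes $w^2$ and $z$ are independent in $\CH^2(\cS_N)_\Q$.} On a fiber of $X_N\to B$ we have $z=0$, while $w^2$ has positive degree. So it suffices to find a complete surface on which $z$ has nonzero degree. Take a smooth plane conic $c=0$ and tangent lines $T_1,\ldots,T_n$. Lift them to disjoint lines on the double plane $\P^1\times\P^1$ branched along the conic; this chooses $\sqrt c$ on each $T_i$. Let $v$ be an irreducible ternary form of degree $g$, nonzero at the points $T_i\cap T_j$. Over the blow-up of the dual plane at $T_1,\ldots,T_n$, the universal line has sections $\sigma_i$ cut out by the $T_i$. Setting $f=cv^2$ and $y_i=v\sqrt c$ defines a map to $\cS_N$. Here $z_{12}$ is a positive multiple of the strict transform of the line through $T_1$ and $T_2$, which has self-intersection $-1$.

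It now suffices to show that each prime divisor $V$ of $\cD=\cS_N\setminus\cH_{g,n}$ has class in $\Z\beta+\Z\beta'\subset\CH^2(\cS_N)_\Q$.

\emph{Classes of singular loci.} Put $H=c_1(T_\cP)/2$ and $\lambda=2w-q\tau_1$. Then $c_1(\mathcal L^2)=\lambda+NH$ and $H^2=\tau_1^2/4$. The diagonal of $\cP\times\cP$ has class $H_1+H_2$. Pushing forward the Euler class of first jets gives
\[
[\cD]=\pr_*\bigl((\lambda+NH)(\lambda+(N-2)H)\bigr)=(4g+2)\lambda.
\]
Let $\alpha$ be the class of the locus where $f$ has two double roots. Then $2\alpha$ is the pushforward from $\cP\times\cP$ of
\[
(\lambda+NH_1)(\lambda+(N-2)H_1)(\lambda-2H_1+(N-2)H_2)(\lambda-2H_1+(N-4)H_2),
\]
so $\alpha=2(N-2)(N-3)(\lambda^2-N\tau_1^2/4)$. By~\eqref{eq:products},
\[
[\cD]z_{ij}=-\beta',\qquad[\cD]w=(4g+2)\beta-g\beta',\qquad\alpha=g(2g-1)(8\beta-\beta').
\]

\emph{Divisors of $\cD$.} The stack $\cS_N$ is flat over the stack of forms. So at the generic point of $V$ the multiple roots of $f$ are two double roots, one double root or one triple root. In the first case $[V]=\alpha$, since the curve is irreducible and the locus is therefore integral. If the only multiple root is at a marking, then $[V]=\beta$.

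Otherwise the multiple root is rational over $k(V)$, as the characteristic is not 2 or 3. So $V$ lifts birationally along the finite birational map $\varphi:\cD'\to\cD$ that multiplies $f$ by the square of an equation of a point $\sigma$, and the $y_i$ by that equation. Here $\cD'$ is open in the universal conic over $\cS_{N-2}$. Since $N-2\geq3$, the Grothendieck--Lefschetz theorem shows that $h$ generates $\Pic(X_{N-2})$. Hence $\Pic(\cD')$ is generated by $\varphi^*w$, the $\varphi^*z_{ij}$ and the divisor $\sigma=\sigma_1$. These push forward to $[\cD]w$, $[\cD]z_{ij}$ and a multiple of $\beta$.
\end{proof}

\subsection{Higher degrees}
\begin{lemma}
If $n\leq2g+2$, then $w^i\neq0$ for all $i$. If $n\geq2g+3$, then $w^g\neq0$.
\end{lemma}
\begin{proof}
Let $k$ be algebraically closed. If $n\leq2g+2$, a curve with $n$ marked Weierstrass points gives a map $B\mu_2\to\cH_{g,n}$. It pulls $w$ back to the generator of $\CH^*(B\mu_2)=\Z[t]/(2t)$.

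Let $n\geq2g+3$ and work in a fiber of $X_N\to B$. By~\eqref{eq:degree}, it suffices to show that every subvariety $V$ of dimension $g+2$ in the discriminant has degree divisible by $2^{n-N}$. The generic form of $V$ has at least $g+2$ distinct roots, so its multiplicities are at most $g+1$. By our assumption on the characteristic, it factors over $k(V)$ as $v^2f_0$ with $j=\deg v\geq1$.

Discard the $e\leq j$ markings at which $v$ vanishes, and let $X'$ be the fiber of $X_{N-2j}$ for the remaining ones. Then $V$ lifts birationally to $X'\times\P^j$, and $h$ pulls back to the sum of the hyperplane classes. So $\deg V$ is an integer combination of degrees of cycles on $X'$ of dimension at least $g+2-j>\frac12\dim X'$. By the weak Lefschetz theorem with $\Z_2$-coefficients, these are divisible by $\deg X'=2^{n-N+2j-e-1}$. Finally $2j-e-1\geq0$.
\end{proof}

\section{Intersections with the discriminant}\label{sec:disc}
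Let $\P^a$ be the space of binary forms of degree $a$. Consider the finite maps
\[
\mu_a:X_M\times\P^a\to X_{M+2a},\qquad((f,y_i),v)\mapsto(v^2f,v(x_i)y_i),
\]
and the projection $\pr$ to $X_M$. Define operators on Chow groups by
\[
E_a=\mu_{a*}\pr^*,\qquad F_a=\pr_*\mu_a^!.
\]
We use refined Gysin maps, so that supports are respected. The operators commute with $G$ and with base change on $B$. Since $(\P^1)^a\to\P^a$ is finite and flat of degree $a!$, we have $E_1^a=a!E_a$ and $F_1^a=a!F_a$. Also $\mu_a^*h=h+\xi$, where $\xi$ is the hyperplane class of $\P^a$.

Let $M<n$, and let $p=(x,f,y)$ be a point of $X_M$ over a field, with $f$ separable and all $y_i\neq0$. For $0\leq a\leq n-2$, the map $\mu_a$ embeds $\{p\}\times\P^a$ in the fiber of $X_{M+2a}$ over $x$. Call the image $\Lambda_a$.

\begin{lemma}\label{lem:key}
For $1\leq a\leq n-2$, as cycles on the union of the $G$-translates of $\Lambda_{a-1}$,
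\[
F_1[\Lambda_a]=\Bigl(4(M+a)-n+\sum_{i=1}^n\iota_i\Bigr)[\Lambda_{a-1}].
\]
\end{lemma}
\begin{proof}
We work in the fibers over $x$, over an algebraically closed field. A point $((f',y'),\ell)$ of $\mu_1^{-1}(\Lambda_a)$ satisfies $\ell^2f'=v^2f$ and $\ell(x_j)y_j'=v(x_j)y_j$ for some $v$. As $f$ is separable, $v=\ell v'$ and $f'=v'^2f$. Then $y_j'=v'(x_j)y_j$, except that the sign is free if $\ell(x_j)=0$. So as a set
\[
\mu_1^{-1}(\Lambda_a)=(\Lambda_{a-1}\times\P^1)\cup\bigcup_i(\iota_i\Lambda_{a-1}\times\{L_i\}).
\]

The last $n$ components have the expected dimension. They are generically reduced. Indeed, take a point over an Artin local ring centered at a point of the $i$-th one where all $v'(x_j)\neq0$. Hensel's lemma gives $v=\ell_1v'$ with $\ell_1$ lifting $L_i$, and shows that $\ell^2$ and $\ell_1^2$ are proportional. As 2 is invertible, we may take $\ell_1=\ell$. So $f'=v'^2f$, and $y_j'=\pm v'(x_j)y_j$ with a minus sign only for $j=i$. The $i$-th equation now forces $\ell(x_i)=0$.

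Hence $F_1[\Lambda_a]=(m+\sum\iota_i)[\Lambda_{a-1}]$ for an integer $m$. The class $E_1(h^{a-1})$ is $G$-invariant, so it is rationally a multiple $ch^a$. By the projection formula,
\[
m+n=\int h^{a-1}F_1[\Lambda_a]=\int E_1(h^{a-1})[\Lambda_a]=c.
\]
To find $c$, intersect $E_1(h^{a-1})$ with $h^{M+a}$:
\[
c\int_{X_{M+2a}}h^{M+2a}=\int_{X_{M+2a-2}\times\P^1}h^{a-1}(h+\xi)^{M+a}=(M+a)\int_{X_{M+2a-2}}h^{M+2a-2}.
\]
By~\eqref{eq:degree}, $c=4(M+a)$.
\end{proof}

\begin{proposition}\label{prop:torsion}
For $n=2g+8$, the group $\CH^*(\cH_{g,n})/R^*(\cH_{g,n})$ is killed by $2^{2g+2}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:markings}(1) the group is $A=\CH^*(U)/\Z[h]$. The quotient $U/\iota_i$ is open in $\cH_{g,n-1}^{\far}\times\A^1$, so its Chow ring is generated by $h$, by Proposition~\ref{prop:gen}. Hence $\iota_i$ acts on $A$ by $-1$.

Let $V\subset U$ be a subvariety, with closure $\overline V$ in $X_N$. If some $y_i$ vanishes on $V$, then $2[V]=0$ in $A$. Otherwise apply Lemma~\ref{lem:key} repeatedly to the generic point $p$ of $V$. The group of zero-cycles on the orbit of $p$ is free, so we may divide by $a!$. We get $F_a[\Lambda_a]=\sum_{\gamma\in G}c_\gamma[\gamma p]$, with
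\[
\sum c_\gamma\chi(\gamma)=\frac1{a!}\prod_{j=1}^a\bigl(4(N+j)-2n\bigr)=4^a\binom{a+g-2}{g-2}.
\]
The class $F_aE_a[\overline V]$ is the pushforward of a class of dimension $\dim V$ on $\overline V\times_BX_N$ whose generic fiber is $F_a[\Lambda_a]$. Over $U$ that class is supported on the graphs of the elements of $G$, because $v^2f=v'^2f'$ with $f'$ separable of degree $N$ forces $f$ and $f'$ to be proportional. Therefore $F_aE_a[\overline V]$ restricts to $\sum c_\gamma\gamma[V]$ on $U$.

For $a\geq3$ the ring $\CH^*(X_{N+2a})$ is generated by $h$, so $F_aE_a[\overline V]\in\Z[h]$. Thus $4^a\binom{a+g-2}{g-2}$ kills $[V]$ in $A$ for $3\leq a\leq g+1$. These $g-1$ binomial coefficients generate the unit ideal, since their $(g-2)$-th difference is 1.
\end{proof}

\section{A new class on $\cH_{g,2g+8}$}\label{sec:new}
From now on $k$ has characteristic 0, $g\geq3$ and $n=2g+8$. Put $r=g-1\geq2$, so that $N=2r+4$ and $n=2r+10$. Let $P=L_1\cdots L_n$.

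\subsection{The cycle}
Let $Y_M=X_M/\ker\chi$. It is the double cover $y_0^2=\prod f(x_i)$ of $\P^M\times B$, and the quotient map $\pi:X_M\to Y_M$ has degree $2^{n-2}$.

\begin{definition}
Let $T$ be the variety of triples $(x,u,\varrho)$, where
\begin{itemize}
\item $x\in B$, and $u$ is a separable quartic form coprime to $P$, up to scalar;
\item $\varrho$ is a section of $\cO(n/2)$ on $\{u=0\}$, up to scalar, such that $\varrho^2=cP$ there for some scalar $c\neq0$.
\end{itemize}
\end{definition}

Let $t_1,\ldots,t_4$ be the roots of $u$ in an affine coordinate. Then $\varrho$ amounts to a choice of square roots of the three ratios $P(t_j)/P(t_4)$, which are independent modulo squares. So $T$ is geometrically integral, of dimension $n+1$ and of degree 8 over $\P^4\times B$. For monic $u$, setting $y_0=c^{-2}\prod\varrho(t_j)$ defines a map $T\to Y_4$ of degree 4.

Let $K=k(T)$, and fix representatives $u,\varrho,c$ over $K$. Lift $\varrho$ to the unique square root of $cP$ on $\{u^2=0\}$. Consider the pairs of forms $(v,\ell)$ with
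\[
\deg v=r+6,\qquad\deg\ell=1,\qquad v\equiv\varrho\ell\pmod{u^2}.
\]
They form a vector space of dimension $r+1$. The form $\ell$ is arbitrary, and $v$ can be changed by nonzero multiples of $u^2$. The formulas
\begin{equation}\label{eq:family}
f=\frac{v^2-cP\ell^2}{u^2},\qquad y_i=\frac{v(x_i)}{u(x_i)}
\end{equation}
define a morphism $\P^r_K\to X_{N,K}$. Let $\Pi$ be the pushforward of $[\P_K^r]$.

Let $\cC$ be the family of curves $y^2=f$ over $\P^r_K$, with the points over $x_1,\ldots,x_{n-1}$ removed. Taking a point of $\cC$ as a new last marking gives a proper map $\cC\to X_{N,K}$. The section $uy-v$ on $\cC$ has norm $cP\ell^2$. The form $v$ does not vanish identically on the divisors $L_n=0$ and $\ell=0$ of $\P^r\times\P^1$. So the divisor of $uy-v$ is $D_1+2D_2$, where $D_1$ and $D_2$ map birationally onto these two divisors. The pushforward of $D_1$ is $\Pi$.

\begin{definition}
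Let $\Xi\in\CH_r(X_{N,K})$ be the pushforward of $D_2$. Thus $\Xi$ is the family~\eqref{eq:family}, with the last marking moved to the point $y=v/u$ above the zero of $\ell$.
\end{definition}

Since $uy-v$ is a section of a line bundle pulled back from $\P^r\times\P^1$,
\begin{equation}\label{eq:half}
\Pi+2\,\Xi\ \text{ is invariant under }\iota_n.
\end{equation}

\begin{proposition}\label{prop:nonzero}
The restriction of $\Xi$ to $U_K$ is nonzero.
\end{proposition}

The proof occupies the rest of the paper. A vanishing would descend to a finitely generated subfield of $k$, so we may assume that $k=\C$.

\subsection{Pairing cycles with holomorphic forms}
By a \emph{holomorphic form} on a variety we mean a rational differential form of top degree that is regular on a smooth projective model. Equivalently, it is square integrable.

The quotient $X_4/\iota_i$ is ruled, because $x_i$ is unconstrained on it. So $\iota_i$ acts by $-1$ on holomorphic forms of $X_4$, and they all come from $Y_4$. For a holomorphic form $\theta$ on $Y_4$, write $\theta_X$ and $\theta_T$ for its pullbacks to $X_4$ and $T$.

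For any field $K'\supset\C$, pulling back to a closed point and taking the trace defines a homomorphism
\[
\theta_X:\CH_0(X_{4,K'})\to\Omega^{n+1}_{K'/\C},
\]
compatible with field extensions. Indeed, it respects rational equivalence on a smooth compactification~\cite{Mum68}, and it kills every point that does not lie over the generic point of $X_4$. For $0\leq a\leq r$ define
\[
\theta_a=\theta_X\circ F_a:\CH_a(X_{4+2a,K'})\to\Omega^{n+1}_{K'/\C}.
\]
We have $\theta_a\circ\iota_i=-\theta_a$, so $\theta_a$ kills every $\iota_i$-invariant class.

\begin{lemma}\label{lem:four}
For $1\leq j\leq r$ we have $\theta_r\circ E_j=(-4)^j\theta_{r-j}$.
\end{lemma}
\begin{proof}
The operator $F_a$ is induced by the correspondence $\Gamma_a=(\pr,\mu_a)_*[X_4\times\P^a]$ on $X_4\times_BX_{4+2a}$. By the projection formula, $F_aE_1$ is induced by $(\mathrm{id}\times F_1)\Gamma_a$. Over the generic point of $X_4$, the cycle $\Gamma_a$ is $[\Lambda_a]$. By Lemma~\ref{lem:key}, the difference
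\[
(\mathrm{id}\times F_1)\Gamma_a-\bigl(4(4+a)-n+\textstyle\sum\iota_i\bigr)\Gamma_{a-1}
\]
is supported over a proper closed subset of $X_4$. So it produces zero-cycles killed by $\theta_X$, and
\[
\theta_aE_1=(4(4+a)-2n)\,\theta_{a-1}=4(a-r-1)\,\theta_{a-1}.
\]
Apply this for $a=r,\ldots,r-j+1$ and divide by $j!$.
\end{proof}

\begin{lemma}\label{lem:value}
We have $\theta_r(\Xi)=\pm2^{n-7}\theta_T$, with a sign independent of $\theta$.
\end{lemma}
\begin{proof}
By~\eqref{eq:half} it suffices to show that $\theta_r(\Pi)=\pm4^{r+2}\theta_T$. We work over $\overline K$, in the fibers over $x$, with rational coefficients. The functional $\theta_r$ is invariant under $\ker\chi$. So $\theta_r=\bar\theta\circ\pi_*$ for a functional $\bar\theta$ on $\CH_r(Y_N)$ that changes sign under $y_0\mapsto-y_0$.

Let $C$ be the hyperelliptic curve $Z^2=P$, of genus $g'=r+4$. Let $H$ be its pencil of degree 2, $o$ a Weierstrass point, and $J$ its Jacobian. We have the Abel--Jacobi map $\mathrm{aj}:\Sym^NC\to J$ based at $o$, and the map
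\[
\sigma:\Sym^NC\to Y_N,\qquad\textstyle\sum(s_j,Z_j)\mapsto\bigl(\prod(s-s_j),\prod Z_j\bigr).
\]
For $m\in J$ put $\psi(m)=\bar\theta(\sigma_*\mathrm{aj}^*[m])$. If the linear system $\mathrm{aj}^{-1}(m)$ has the expected dimension $N-g'=r$, then its class is $\mathrm{aj}^*[m]$.

Let $q_j=(t_j,\varrho(t_j)/\sqrt c)\in C$. Put $D=q_1+\cdots+q_4$ and $m=D-2H$. No two of the $q_j$ are conjugate and $4+r=g'$, so $\mathrm{aj}^{-1}(m)=|D+rH|=D+|rH|$. Up to the involution of $Y_N$, the map $\sigma$ on this $\P^r$ is $\pi\circ\mu_r(p,\cdot)$. Here $p\in X_4$ lies over the image in $Y_4$ of the generic point of $T$. By Lemma~\ref{lem:four},
\[
\psi(m)=\pm\theta_r(E_r[p])=\pm4^r\theta_T.
\]

Next, $\mathrm{aj}^{-1}(-2m)=|(r+6)H-2D|$. Its sections are exactly the $v-\sqrt c\,\ell Z$ with $v\equiv\varrho\ell$ modulo $u^2$. The divisor residual to $2D$ has norm $(v^2-cP\ell^2)/u^2$. So $\sigma$ on this $\P^r$ agrees, up to the involution of $Y_N$, with~\eqref{eq:family} followed by $\pi$. Hence $\theta_r(\Pi)=\pm\psi(-2m)$. It remains to prove that $\psi(-2m)=16\psi(m)$.

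Let $\lambda$ be the Poincar\'e class on $J\times\widehat J$. Fourier inversion~\cite{Bea83} gives
\[
[0]=(-1)^{g'}\pr_*(\lambda^{2g'})/(2g')!\qquad\text{in }\CH_0(J)_\Q.
\]
So for an integer $e$, the pullback of $[em]$ to $C^N$ is a fixed multiple of
\[
\pr_*\Bigl(\lambda_1+\cdots+\lambda_N-e(\lambda_{q_1}+\cdots+\lambda_{q_4})\Bigr)^{N+4}.
\]
Here $\lambda_i$ is the pullback of $\lambda$ to $C^N\times\widehat J$ through the $i$-th factor, and $\lambda_{q_j}$ is its restriction to $\{q_j-o\}\times\widehat J$. We have used $2g'=N+4$.

Expand the power. The involution of the $i$-th factor of $C^N$ covers $y_0\mapsto-y_0$, so a monomial that omits some $\lambda_i$ contributes zero to $\psi(em)$. A monomial that omits some $\lambda_{q_j}$ is defined over a field of transcendence degree at most $(n-3)+3$ over $\C$. Such a field has no nonzero $(n+1)$-forms, so this monomial also contributes zero. Only the product of all $N+4$ classes remains. Thus $\psi(em)=e^4\psi(m)$.
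\end{proof}

\begin{lemma}\label{lem:divide}
Suppose that $\Xi$ restricts to zero on $U_K$. Then there are integers $m_i$ and fields $K_i$, finite over both $\C(T)$ and $\C(X_4)$, such that
\[
\sum_im_i\Tr_{K_i/\C(X_4)}(\theta_T)=\tfrac1{32}\,\theta_X
\]
for every holomorphic form $\theta$ on $Y_4$.
\end{lemma}
\begin{proof}
The class $\Xi$ is a combination of subvarieties $V$ of the discriminant. Over the function field of $V$, write $f=v^2f_0$ with $j=\deg v\geq1$. If some $v(x_i)=0$, then $y_i=0$ on $V$, so $V$ is $\iota_i$-invariant. Otherwise $V$ lifts birationally to $X_{N-2j,K}\times\P^j$. Every class on that product is a pullback from the first factor plus a class on the hyperplane $v(x_1)=0$. That hyperplane maps into $y_1=0$.

So, modulo classes invariant under some $\iota_i$, we have $\Xi=\sum_{j=1}^rE_j\alpha_j$ with $\alpha_j\in\CH_{r-j}(X_{N-2j,K})$. By Lemmas~\ref{lem:four} and~\ref{lem:value}, the integral zero-cycle $\zeta=\pm\sum_j(-4)^{j-1}F_{r-j}\alpha_j$ on $X_{4,K}$ satisfies
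\[
\theta_X(\zeta)=2^{n-9}\theta_T\qquad\text{for all }\theta.
\]
Let $K_i$ and $m_i$ be the residue fields and multiplicities of those points of $\zeta$ that lie over the generic point of $X_4$. The form $\eta=\sum m_i\Tr_{K_i/\C(X_4)}(\theta_T)$ is holomorphic. For every holomorphic $\theta'$ on $Y_4$,
\[
\int_{X_4}\eta\wedge\overline{\theta'_X}=\int_T\theta_T\wedge\overline{\theta'_X(\zeta)}=2^{n-9}\cdot4\int_{Y_4}\theta\wedge\overline{\theta'}=2^{-5}\int_{X_4}\theta_X\wedge\overline{\theta_X'},
\]
because $T$ and $X_4$ have degrees $4$ and $2^{n-2}$ over $Y_4$. This pairing is nondegenerate on holomorphic forms.
\end{proof}

\subsection{A holomorphic form and its $2$-adic size}
We now use an affine coordinate $s$ on $\P^1$ and regard the $x_i$ as points of $\A^1$, with no normalization. For a monic quartic $u=\prod(s-t_j)$, put
\[
A_1=(t_1-t_2)(t_3-t_4),\qquad A_2=(t_1-t_3)(t_4-t_2).
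\]
The classical invariants
\[
I_2=A_1^2+A_1A_2+A_2^2,\qquad I_3=(A_1-A_2)(2A_1+A_2)(A_1+2A_2)
\]
are integer polynomials in the coefficients of $u$. Let $\Psi=I_2^{r/2}$ if $r$ is even, and $\Psi=I_2^{(r-3)/2}I_3$ if $r$ is odd. Write $\Delta$ for the Vandermonde product, and set
\[
\widehat\theta=\frac{\Psi\,\Delta(t)\,dt_1\cdots dt_4\,dx_1\cdots dx_n}{y_0},\qquad y_0^2=\prod_{i,j}(x_i-t_j).
\]
This form is symmetric in the $t_j$. Its coefficient is a sum of products of powers of differences of the $n+4$ points. In each product, the exponents involving a given point add up to $-2$. So $\widehat\theta$ is $\PGL_2$-invariant. Its contraction with the three vector fields
\[
\partial_m=\textstyle\sum_ix_i^m\partial_{x_i}+\sum_jt_j^m\partial_{t_j}\qquad(m=0,1,2)
\]
therefore descends to a rational top form on $Y_4$. From now on $\theta$ denotes this form.

It is holomorphic. We check square integrability on $\overline{\cM}_{0,n+4}$. A boundary divisor is given by a set of $\kappa$ of the $x_i$ and $l$ of the $t_j$, with $\kappa+l\geq2$. Passing to the complement, we may assume $l\leq2$. The order of each term of $\theta$ along the divisor, plus one, is at least $\kappa+l-1+\binom l2-\kappa l/2$. For $l=0,1,2$ this is $\kappa-1$, $\kappa/2$, $2$, which is positive.

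Let $k_0\subset\C$ be a finitely generated field, and let $O\subset k_0$ be the ring of a discrete valuation $\nu$ with uniformizer $\varpi$. We assume that
\begin{equation}\label{eq:ramified}
\nu(2)>\nu(\varpi)>0
\end{equation}
and that the residue field has more than $n+4$ elements. Every finitely generated subfield of $\C$ has such a valuation after adjoining $\sqrt2$ and a suitable root of unity of odd order. Put $d=n+1$.

\begin{lemma}\label{lem:X}
There is a discrete valuation ring $A$ with fraction field $k_0(X_4)$, the local ring of a smooth $O$-scheme at a generic point of its special fiber, such that $\theta_X$ is $2^6$ or $2^7$ times a generator of $\Omega^d_{A/O}$.
\end{lemma}
\begin{proof}
Fix $x_1,x_2,x_3\in O$ with distinct residues, and put
\[
Q=(s-x_1)(s-x_2)(s-x_3),\qquad a=s^2+a_1s+a_0,\qquad b=(b_1s+b_0)Q.
\]
Over the affine space with coordinates $x_4,\ldots,x_n,a_0,a_1,b_0,b_1$, adjoin $e_4,\ldots,e_n$ with $e_i^2+a(x_i)e_i=b(x_i)$. Put $e_1=e_2=e_3=0$. This cover is \'etale at the generic points of its special fiber. Let $A$ be the local ring at one of them.

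The formulas $f=a^2+4b$ and $y_i=2e_i+a(x_i)$ identify the fraction field of $A$ with $k_0(X_4)$. Indeed, $a$ is recovered as the quadratic interpolating $y_1,y_2,y_3$, scaled to be monic.

We have $u=f/(1+4b_1)\equiv a^2\pmod4$, and $y_0$ is a unit. So $\theta_X$ is a unit times $\Psi\,du\,dx_4\cdots dx_n$, where $du=\pm\Delta(t)\,dt_1\cdots dt_4$ is the wedge of the differentials of the coefficients of $u$. Up to a unit, the derivatives of $u$ with respect to $a_0,a_1,b_0,b_1$ are
\[
2a,\qquad2sa,\qquad4Q,\qquad4(sQ-u).
\]
The polynomials $a$, $sa$, $Q$, $sQ-a^2$ are linearly independent over the residue field, since $a$ and $Q$ are coprime. So the Jacobian is $2^6$ times a unit.

Finally, $D=a_1^2-4a_0$ is a unit, and modulo 4 we have $I_2\equiv D^2$ and $I_3\equiv2D^3$. So $\Psi$ is a unit or twice a unit.
\end{proof}

\begin{lemma}\label{lem:T}
Let $L$ be a finite extension of $k_0(X_4)$ with a $k_0$-embedding $k_0(T)\to L$. Then
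\[
\Tr_{L/k_0(X_4)}(\theta_T/8)\in\varpi^{-1}\Omega^d_{A/O}.
\]
\end{lemma}
\begin{proof}
Replace $A$ by its henselization, with fraction field $F$, and treat each factor of $L\otimes F$ separately. Thus $L$ is a finite extension of $F$, and $\nu$ extends uniquely to every finite extension.

\emph{Step 1: traces of logarithmic forms.} Let $F'/F$ be finite, with valuation ring $A'$. Call a $d$-form over $F'$ \emph{logarithmic} if it is an $A'$-linear combination of forms $\dlog b_1\wedge\cdots\wedge\dlog b_d$. We claim that its trace lies in $\varpi^{-1}\Omega^d_{A/O}$.

Write each $b_i$ as a unit times a power of a uniformizer. This shows that $\varpi$ times the form is in the image of $\Omega^d_{A'/O}$. The extension $A'/A$ is a complete intersection, so its different $\mathfrak d$ is the Fitting ideal of $\Omega^1_{A'/A}$~\cite[\S10]{Kun86}. Hence the image of $\Omega^1_{A'/O}$ in $\Omega^1_{F'/k_0}$ contains $A'\Omega^1_{A/O}$ with colength at most that of $\mathfrak d$. So the image of $\Omega^d_{A'/O}$ lies in $\mathfrak d^{-1}\Omega^d_{A/O}$, whose trace is integral. This proves the claim.

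\emph{Step 2: a coordinate.} The points $x_i\in\P^1(L)$ span a finite tree in the Bruhat--Tits tree of $L$. Choose the coordinate $s$ over $L$ at a centroid of this tree. Then each residue class contains at most $n/2=r+5$ of the $x_i$. After a change in $\PGL_2(O)$, all the $x_i$ and all the roots $t_j$ of $u$ are integral.

Let $\widetilde L$ be the \'etale $L$-algebra of degree 24 that orders the roots. The element $t_1^3t_2^2t_3/\Delta(t)$ has trace $\pm1$ from $\widetilde L$ to $L$. By Step 1, it suffices to prove that $\theta_T/(8\Delta(t))$ is logarithmic over each factor $F'$ of $\widetilde L$.

\emph{Step 3: a logarithmic expression.} For $\epsilon>0$, the relation $\nu(p-p')\geq\epsilon$ partitions the $n+4$ points $x_i,t_j\in A'$ into \emph{clusters of level $\epsilon$}. Any two clusters are nested or disjoint. Those containing at least three of the $t_j$ form a chain. We can therefore order the $n+4$ points so that every cluster is an interval and the members of the chain are initial segments.

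Let $I$ consist of the first, fourth and seventh of the $x_i$ in this order. Let $p_1,\ldots,p_d$ be the other $d$ points, in order. Then
\[
dp_1\cdots dp_d=\prod_{e<d}(p_{e+1}-p_e)\cdot dp_1\wedge\bigwedge_{e<d}\dlog(p_{e+1}-p_e).
\]
Put $\varrho_j=\varrho(t_j)/\varrho(t_4)$ for $j\leq3$, so that $\varrho_j^2=P(t_j)/P(t_4)$. By Cauchy's determinant, the Jacobian of $(\log\varrho_j^2)_{j\leq3}$ with respect to the three points of $I$ is $\pm\Delta(t)\Delta(I)/\prod_{x\in I}u(x)$. So, with the $n+4$ points as independent variables,
\begin{equation}\label{eq:log}
\frac{\widehat\theta}{8\Delta(t)}=\pm\,\gamma\cdot\bigwedge_{j\leq3}\dlog\varrho_j\wedge dp_1\wedge\bigwedge_{e<d}\dlog(p_{e+1}-p_e),
\end{equation}
where
\[
\gamma=\frac{\Psi\cdot\prod_{x\in I}u(x)\cdot\prod_{e<d}(p_{e+1}-p_e)}{\Delta(t)\,\Delta(I)\,y_0}.
\]
Each 1-form in~\eqref{eq:log} contracts with each $\partial_m$ to an integer polynomial in the points. For $\dlog\varrho_j$ the three values are $0$, $0$ and $\frac n2(t_j-t_4)$. Contracting and pulling back to $F'$, we see that it suffices to prove $\nu(\gamma)\geq0$.

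\emph{Step 4: the estimate.} The valuation of a difference of two points is the length of the interval of levels at which they lie in one cluster. Let a cluster $S$ contain $\kappa$ of the $x_i$, $l$ of the $t_j$, and $m$ points of $I$. Each of $A_1,A_2$ has at least $\max(l-2,0)$ factors inside $S$, and $\Psi$ is an integer form of degree $r$ in $A_1,A_2$. A cluster with at least two points is not contained in $I$, so it contains $\kappa+l-m-1$ consecutive pairs $p_e,p_{e+1}$. Hence $\nu(\gamma)\geq\int_0^\infty\sum_Se(S)\,d\epsilon$. The sum is over the clusters of level $\epsilon$ with at least two points, and
\[
e(S)=r\max(l-2,0)+lm+(\kappa+l-m-1)-\binom l2-\binom m2-\frac{\kappa l}2.
\]
The values of $e(S)$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
&m=0&m=1&m=2&m=3\\\hline
l=0&\kappa-1&\kappa-2&\kappa-4&\kappa-7\\
l=1&\frac\kappa2&\frac\kappa2&\frac\kappa2-1&\frac\kappa2-3\\
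l=2&0&1&1&0\\
l=3&r-1-\frac\kappa2&r+1-\frac\kappa2&r+2-\frac\kappa2&r+2-\frac\kappa2\\
l=4&2r-3-\kappa&2r-\kappa&2r+2-\kappa&2r+3-\kappa
\end{array}
\]
Since $S$ is an interval, $m=2$ implies $\kappa\geq4$ and $m=3$ implies $\kappa\geq7$. Also $\kappa\geq2$ if $l=0$. So the first three rows are nonnegative. If $l\geq3$, then $S$ is an initial segment, so $\kappa\leq0,3,6$ for $m=0,1,2$. For $m=3$ we have $\kappa\leq r+5$ by Step 2. As $r\geq2$, the last two rows are nonnegative as well.
\end{proof}

\subsection{Final computation}
\begin{proof}[Proof of Proposition~\ref{prop:nonzero}]
Suppose that $\Xi$ restricts to zero on $U_K$. The data of Lemma~\ref{lem:divide} are defined over a field $k_0$ as above. Divide the identity of that lemma by 8 and apply Lemma~\ref{lem:T}. We obtain
\[
2^{-8}\theta_X\in\varpi^{-1}\Omega^d_{A/O}.
\]
By Lemma~\ref{lem:X}, this gives $\nu(\varpi)\geq\nu(2)$, contrary to~\eqref{eq:ramified}.
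\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Restrict the cycle $\Xi$ to $U_K$ and take its closure in $\cH_{g,2g+8}$ over $K$. It has dimension $g-1$ and codimension $3g+8$. Its class is nonzero by Proposition~\ref{prop:nonzero}. By Theorem~\ref{thm:ring}, $R^{3g+8}(\cH_{g,2g+8})=0$. So the class is not in $R^*(\cH_{g,2g+8})$, and it is killed by $2^{2g+2}$ by Proposition~\ref{prop:torsion}. This proves (1). Part (2) follows from Lemma~\ref{lem:markings}(2).
\end{proof}

\begin{thebibliography}{CKP{\etalchar{+}}26}
\bibitem[Bea83]{Bea83} A.~Beauville, \emph{Quelques remarques sur la transformation de Fourier dans l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math.~1016, Springer, 1983, 238--260.
\bibitem[CKP+26]{CKP26} S.~Canning, B.~Kong, R.~Pandharipande, D.~Petersen, A.~Pixton and J.~Schmitt, \emph{A new tautological relation on $\overline{\cM}_{2,14}$ in cohomology}, arXiv:2611.17536.
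\bibitem[CL22]{CL22} S.~Canning and H.~Larson, \emph{The rational Chow rings of moduli spaces of hyperelliptic curves with marked points}, arXiv:2207.10873.
\bibitem[DL21]{DL18} A.~Di Lorenzo, \emph{The Chow ring of the stack of hyperelliptic curves of odd genus}, Int. Math. Res. Not. (2021).
\bibitem[EF09]{EF09} D.~Edidin and D.~Fulghesu, \emph{The integral Chow ring of the stack of hyperelliptic curves of even genus}, Math. Res. Lett.~16 (2009), 27--40.
\bibitem[EG98]{EG98} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math.~131 (1998), 595--634.
\bibitem[Kol95]{Kol95} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc.~8 (1995), 241--249.
\bibitem[Kun86]{Kun86} E.~Kunz, \emph{K\"ahler differentials}, Vieweg, 1986.
\bibitem[Lan23]{Lan23} A.~Landi, \emph{The Picard group of the stack of pointed smooth cyclic covers of the projective line}, preprint, 2023.
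\bibitem[Lan24]{Lan24} A.~Landi, \emph{The integral Chow ring of the stack of pointed hyperelliptic curves}, arXiv:2404.15873.
\bibitem[MP10]{MP10} B.~Moonen and A.~Polishchuk, \emph{Algebraic cycles on the relative symmetric powers and on the relative Jacobian of a family of curves.~II}, J. Inst. Math. Jussieu~9 (2010), 799--846.
\bibitem[Mum68]{Mum68} D.~Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ.~9 (1968), 195--204.
\bibitem[Per22]{Per22} M.~Pernice, \emph{The integral Chow ring of the stack of $1$-pointed hyperelliptic curves}, Int. Math. Res. Not. (2022); arXiv:2005.01513.
\bibitem[Ter88]{Ter88} T.~Terasoma, \emph{Complete intersections of hypersurfaces: the Fermat case and the quadric case}, Japan. J. Math.~14 (1988), 309--384.
\bibitem[Tot16]{Tot16} B.~Totaro, \emph{Hypersurfaces that are not stably rational}, J. Amer. Math. Soc.~29 (2016), 883--891.
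\bibitem[Vis98]{Vis98} A.~Vistoli, \emph{The Chow ring of $\cM_2$}, Invent. Math.~131 (1998), 635--644.
\end{thebibliography}
\end{document}
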